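\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Teichm\"uller spaces in exceptional Stokes manifolds]
{Teichm\"uller spaces of genus three and four as degenerate symplectic leaves in exceptional Stokes manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $SL_2(\C)$ character variety of a closed surface of genus four is Poisson isomorphic to the closure of a symplectic leaf in the Dubrovin--Ugaglia manifold of type $E_8$. The leaf is cut out by the unipotent class $A_2+2A_1$, and the isomorphism is an explicit product of $120$ elementary matrices built from traces of simple closed curves. In genus three the analogous statement holds for $E_6$ and for $E_7$. In these genera the whole Goldman algebra is therefore a quotient of an explicit polynomial Poisson algebra. From genus five on, no realisation of this kind exists.
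\end{abstract}

\maketitle

\section{Introduction}

This paper concerns certain small symplectic leaves in the Poisson manifolds of Stokes data attached to simply-laced groups. For the special linear group this manifold consists of the upper triangular matrices with unit diagonal. Its bracket was found by Nelson and Regge in $2+1$ gravity \cite{NR}, by Dubrovin and Ugaglia in the theory of Frobenius manifolds \cite{Dub,Ug}, and by Bondal in the study of bilinear forms \cite{Bon}. Boalch and Xu explained it through Poisson--Lie groups \cite{Bo1,Xu}, and Song and Zhang studied its analogues in all Lie types \cite{SZ}.

Chekhov and Mazzocco \cite{CM} proved that the Teichm\"uller spaces of surfaces with one or two holes correspond to degenerate leaves of this bracket; see also \cite{FW}. There the entries of the Stokes matrix are the geodesic functions of curves preserved by a hyperelliptic involution. From genus three on, part of the geometry is lost. These functions do not distinguish a point from its image under the involution, and the braid group produces only hyperelliptic mapping classes. The cluster approach to closed surfaces in \cite{CS,Choi} also works in type $A$.

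Behind this lies the problem, recalled in \cite[Section 3]{CM}, of closing the Goldman bracket on finitely many observables. We take it in its strong form: \emph{find a polynomial Poisson algebra that maps onto the algebra of all geodesic functions.} Finite generation of the latter is classical. The difficulty is that the Jacobi identity must hold before any relation among the generators is imposed. For closed surfaces we know of earlier solutions only in genus one and two.

We solve this problem in genus three and four by passing to exceptional groups. Let $X_4$ be the $SL_2(\C)$ character variety of the closed surface of genus four. Choose on this surface eight curves that intersect according to the diagram $E_8$. A reduced word $(i_1,\dots,i_{120})$ for the longest element $w_0$ of the Weyl group produces, by Dehn twists, $120$ simple closed curves $\gamma_k$. Let $\varphi_i:SL_2\to E_8$ be the simple root homomorphisms, and let $U\subset E_8$ be the standard maximal unipotent subgroup. We show that
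$$
\rho\ \longmapsto\ \prod_{k=1}^{120}\varphi_{i_k}\begin{pmatrix}\Tr\rho(\gamma_k)&-1\\1&0\end{pmatrix}
$$
is a Poisson isomorphism
$$
X_4\ \cong\ U\dot w_0\ \cap\ \overline{\{\text{unipotent elements of $E_8$ of type }A_2+2A_1\}} .
$$
The same formula realises the genus three character variety in types $E_6$ and $E_7$ (Theorem \ref{th:main}). In type $E_7$ the braid group induces the full mapping class group. The bound on the genus is sharp: for $g\ge5$ the character variety is not a Poisson subvariety of a Stokes manifold of any type, nor of any Slodowy slice (Theorem \ref{th:sharp}).

The construction works for every $ADE$ diagram and always gives a finite Poisson map (Theorem \ref{th:ade}). Type $A$ recovers the dimensions of the leaves found in \cite{CM} for one and two holes, with no computation of Jordan forms. Type $D$ adds the surfaces with three holes, in every positive genus.

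The space $U\dot w_0$ is one of the transversal slices of Sevostyanov and He--Lusztig \cite{Sev,HL}, and its intersections with conjugacy classes are wild character varieties of the sphere. So the theorem identifies a character variety of a compact curve of genus four with a wild character variety of genus zero. The closest precedent we know is the isomorphism of Boalch and Paluba \cite{BP} between certain $G_2$ character varieties and Fricke cubic surfaces.

Section \ref{se:DU} sets up the bracket and the braid group action for a simply-laced group. Section \ref{se:geo} collects what we need about geodesic functions. These two sections are largely a review. Section \ref{se:leaves} contains the new results and their proofs. Section \ref{se:con} lists the questions that remain open.

\section{Dubrovin--Ugaglia bracket for simply-laced groups}\label{se:DU}

Let $\Gamma$ be a Dynkin diagram of type $A$, $D$ or $E$ with $n\ge2$ nodes and $N$ positive roots, and let $G$ be the corresponding simply connected complex group. Fix a Borel subgroup $B=HU$ with maximal torus $H$ and unipotent radical $U$, and homomorphisms $\varphi_i:SL_2\to G$ for the simple roots. Lie algebras are denoted by $\g,\mathfrak b,\mathfrak h,\mathfrak u$. Transposition is the anti-automorphism of $G$ with $\varphi_i(m)^T=\varphi_i(m^T)$; it fixes $H$ pointwise. The invariant form $(\cdot,\cdot)$ on $\g$ is normalised to restrict to the trace form on each $d\varphi_i(\mathfrak{sl}_2)$.

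\subsection{Stokes data and congruence classes}

We call $U$ the \emph{Stokes manifold} of type $\Gamma$. It is the space of Stokes data of the operators $\frac{d}{dz}-u-\frac Vz$ with $u\in\mathfrak h$ regular and $V^T=-V$; see \cite{Dub,Bo2}. The group $G$ acts on itself by \emph{congruence}, $S\mapsto PSP^T$. To $S\in G$ we attach the automorphism
$$
A_S:\g\to\g,\qquad A_S\,\xi=-\Ad_S(\xi^T).
$$
Congruence of $S$ corresponds to conjugation of $A_S$. The square $A_S^2=\Ad(SS^{-T})$ plays the role of the monodromy matrix studied in \cite{CM}.

Put $H_2=\{h\in H:h^2=1\}$. This group is generated by the elements $h_i=\varphi_i(-1)$, and it acts on $U$ by congruence.

\begin{lm}\label{lm:slice}
Let $C$ be a congruence class that meets $U$. Then $C$ is transversal to $U$, and $C\cap U$ has pure dimension $\dim C-\dim B$. The group $H_2$ permutes the components of $C\cap U$ transitively, and the closure of $C\cap U$ is $\overline C\cap U$.
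\end{lm}

\begin{proof}
For $b=vh$ with $v\in U$ and $h\in H$ we have $bSb^T=(v\,hSh^{-1})\,h^2\,v^T$. Hence $(b,S)\mapsto bSb^T$ is an \'etale Galois covering from $B\times U$ onto the open cell $UHU^T$, with group $H_2$. The preimage of $C$ is $B\times(C\cap U)$, and $C$ is irreducible. All the assertions follow.
\end{proof}

\subsection{The bracket}

Let $f\in\C[U]$ and $S\in U$. There is a unique $\xi_f\in\g$ such that
\begin{equation}\label{eq:xi}
\xi_f-A_S\xi_f\in\mathfrak u,\qquad (\xi_f,\eta)=d_Sf(\eta S)\quad\text{for all }\eta\in\mathfrak u .
\end{equation}
Indeed, by transversality the first condition defines a subspace of dimension $N$. Suppose that $\xi$ lies in this subspace and is orthogonal to $\mathfrak u$. Then $\xi$ and $A_S\xi$ lie in $\mathfrak b$, so $\xi^T\in\mathfrak b$ and $\xi\in\mathfrak h$. The $\mathfrak h$-component of $\xi-A_S\xi$ is then $2\xi$, so $\xi=0$.

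The first condition in \eqref{eq:xi} says that $\xi_fS+S\xi_f^T$ is tangent to $U$. We set
\begin{equation}\label{eq:DU}
\{f,f'\}(S)=-d_Sf'\bigl(\xi_fS+S\xi_f^T\bigr).
\end{equation}
In type $A$ this is the Dubrovin--Ugaglia bracket divided by $i\pi$, written as in \cite{Bon}.

The properties we need come from Dirac geometry, as for the slices in \cite{BM}. Let $\theta(P)=P^{-T}$. The Cartan--Dirac structure \cite[Example 3.4]{BC} on the component $G\theta$ of $G\rtimes\langle\theta\rangle$ is spanned at $S\theta$ by the pairs $(\xi-A_S\xi,\frac12(\xi+A_S\xi))$. It is twisted by the Cartan $3$-form, and as a Lie algebroid it is the action algebroid of congruence. The $3$-form vanishes on $U$, and up to sign \eqref{eq:DU} is the pull-back of this Dirac structure to the transversal $U$. Consequently:
\begin{itemize}
\item \eqref{eq:DU} is a Poisson bracket on $\C[U]$;
\item its symplectic leaves are the components of the sets $C\cap U$;
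\item its isotropy Lie algebra at $S$ is the fixed algebra $\g^{A_S}$.
\end{itemize}

\subsection{Braid group action}

Put
$$
M(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad M_i(z)=\varphi_i(M(z)).
$$
If the nodes $i,j$ are not joined, $M_i$ and $M_j$ commute. If they are joined, a multiplication in $SL_3$ gives
\begin{equation}\label{eq:braidM}
M_i(z_1)M_j(z_2)M_i(z_3)=M_j(z_3)M_i(z_1z_3-z_2)M_j(z_1).
\end{equation}
This identity is familiar from the theory of braid varieties \cite{CG}.

Let $\mathbf i=(i_1,\dots,i_N)$ be a reduced word for $w_0$, and let $\dot w_0=M_{i_1}(0)\cdots M_{i_N}(0)$. The formula
\begin{equation}\label{eq:coord}
S=M_{i_1}(z_1)\cdots M_{i_N}(z_N)\,\dot w_0^{-1}
\end{equation}
writes $S$ as a product of one element from each positive root subgroup. So it defines global coordinates $z_1,\dots,z_N$ on $U$. Let $x_i:U\to\C$ be the homomorphism that reads off the $i$-th simple root coordinate. Then $z_1=x_{i_1}$.

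Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. The standard properties of the lifts $M_i(0)$ \cite[\S9.3]{Spr} give
\begin{equation}\label{eq:w0}
\dot w_0\,\varphi_{i^*}(m)\,\dot w_0^{-1}=\varphi_i(m^{-T}).
\end{equation}
In types $E_7$ and $E_8$ we have $i^*=i$. There $A_S=\Ad(S\dot w_0)$, and congruence of $S$ is conjugation of $S\dot w_0$.

The generators of the braid group act by
$$
\sigma_i(S)=M_i(x_i)^{-1}\,S\,M_i(x_i)^{-T},\qquad x_i=x_i(S).
$$
By \eqref{eq:w0}, $\sigma_i(S)\dot w_0=M_i(x_i)^{-1}S\dot w_0M_{i^*}(x_i)$. Therefore
\begin{equation}\label{eq:rot}
\sigma_{i_1}(S)\ \text{ has coordinates }(z_2,\dots,z_N,z_1)\text{ for the word }(i_2,\dots,i_N,i_1^*).
\end{equation}
Every node is the first letter of some reduced word for $w_0$. So each $\sigma_i$ is an automorphism of $U$, and
\begin{equation}\label{eq:zk}
z_k=x_{i_k}\circ\sigma_{i_{k-1}}\circ\dots\circ\sigma_{i_1}.
\end{equation}

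We write $m_0=m-\frac12\Tr m$ for the traceless part of a $2\times2$ matrix. We also put $\kappa(2\cosh\vartheta)=\vartheta/\sinh\vartheta$. This function is holomorphic near $2$, with $\kappa(2)=1$, and $m=\exp(\kappa(\Tr m)\,m_0)$ for $m\in SL_2$ with trace near $2$.

\begin{lm}\label{lm:flow}
On the hypersurface $x_i=z$, the time $\tau$ flow of $\{x_i,\cdot\}$ is congruence by $\varphi_i(\exp(-\tau M(z)_0))$. The automorphism $\sigma_i$ is Poisson and preserves $x_i$.
\end{lm}

\begin{proof}
Let $s=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $\xi=M(z)_0$. One checks that $\xi s+s\xi^T=0$. Hence $msm^T=s$ for every $m=a+b\xi$ of determinant one, in particular for $m=M(z)^{-1}$.

A point of $U$ with $x_i=z$ has the form $v\varphi_i(s)$, where $v$ lies in the unipotent radical of the $i$-th minimal parabolic subgroup. This radical is normalised by $\varphi_i(SL_2)$. So congruence by $\varphi_i(m)$ preserves $U\cap\{x_i=z\}$, and $d\varphi_i(\xi)$ satisfies the first condition in \eqref{eq:xi}. It satisfies the second for $f=x_i$, because the lower left entry of $\xi$ is $1$. This gives the flow.

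Where $x_i$ is near $2$, the map $\sigma_i$ is thus the time one flow of $F(x_i)$, with $F'=\kappa$. So $\sigma_i$ is Poisson on an open set, and hence everywhere.
\end{proof}

\section{Poisson algebras of geodesic length functions}\label{se:geo}

Let $\Sigma_{g,s}$ be the oriented surface of genus $g$ with $s$ holes, and let $\Sigma_g=\Sigma_{g,0}$. For a surface $\Sigma$ put
$$
X(\Sigma)=\operatorname{Hom}(\pi_1\Sigma,SL_2(\C))/\!/SL_2(\C),\qquad X_g=X(\Sigma_g).
$$
The algebra $\C[X(\Sigma)]$ is generated by the functions $t_\gamma(\rho)=\Tr\rho(\gamma)$. On Teichm\"uller space these are, up to sign, the geodesic functions $2\cosh(\ell_\gamma/2)$. The Goldman bracket \cite{G1} is
$$
\{t_a,t_b\}=\frac12\sum_{p\in a\cap b}\varepsilon(p)\,\bigl(t_{a_pb_p}-t_{a_pb_p^{-1}}\bigr),
$$
where $\varepsilon(p)$ is the sign of the intersection and $a_p,b_p$ are the loops based at $p$.

Gluing a disc into a hole gives a closed Poisson subvariety. For $g\ge2$ the variety $X_g$ is irreducible of dimension $6g-6$. The bracket has rank $6g-6$ at irreducible characters, rank $2g$ at non-central reducible ones, and rank $0$ at central ones.

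If $g\ge1$ and $s\le1$, then $\C[X(\Sigma_{g,s})]$ is generated by the $t_\gamma$ with $\gamma$ simple and non-separating \cite{Bul}; see also \cite[Section 4]{San}.

\subsection{Twists}\label{ss:twist}

Let $c$ be a non-separating simple closed curve, and let $h\in SL_2$ commute with $\rho(c)$. Inserting $h^{\pm1}$ at each crossing with $c$ gives a new representation $\rho^h$. Three cases matter.
\begin{itemize}
\item $h=\exp(\tau\rho(c)_0)$ gives the time $\tau$ flow of $\{t_c,\cdot\}$ \cite{G1}.
\item $h=\rho(c)$ gives $\rho\circ T_c$, where $T_c$ is the Dehn twist. This fixes the direction of our twists. Note that $t_\gamma(\rho\circ T_c)=t_{T_c\gamma}(\rho)$.
\item $h=-1$ gives $\epsilon_c\rho$, where $\epsilon_c(\gamma)=(-1)^{\gamma\cdot c}$.
\end{itemize}
If $a$ and $b$ meet once, then $T_ba=T_a^{-1}b$ and $T_aT_ba=b$, and the skein relation reads
\begin{equation}\label{eq:skein}
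t_{T_ba}=t_at_b-t_{T_ab}.
\end{equation}
Our construction starts from the observation that \eqref{eq:skein} is the same substitution as \eqref{eq:braidM}.

\subsection{The $ADE$ surfaces}\label{ss:ade}

Take simple closed curves $c_i$ indexed by the nodes of $\Gamma$. Two of them meet once if the nodes are joined, and are disjoint otherwise. Let $\Sigma_\Gamma$ be a regular neighbourhood of their union. It is the Milnor fibre of the simple curve singularity of type $\Gamma$:
$$
\begin{array}{c|cccccc}
\Gamma&A_{2g}&A_{2g+1},\,D_{2g+1}&D_{2g+2}&E_6&E_7&E_8\\\hline
\Sigma_\Gamma&\Sigma_{g,1}&\Sigma_{g,2}&\Sigma_{g,3}&\Sigma_{3,1}&\Sigma_{3,2}&\Sigma_{4,1}
\end{array}
$$
Filling all the holes makes $X_g$ a closed Poisson subvariety of $X(\Sigma_\Gamma)$.

The twists $T_i=T_{c_i}$ satisfy the braid relations of $\Gamma$. The Garside element $\Delta=T_{i_1}\cdots T_{i_N}$ satisfies $\Delta T_{i^*}\Delta^{-1}=T_i$, so
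\begin{equation}\label{eq:Delta}
\Delta(c_{i^*})=c_i
\end{equation}
up to isotopy. Let $\mathcal O$ be the set of images of the curves $c_i$ under the group generated by the twists $T_j$.

We use two consequences of Humphries' generators \cite{Hum} and Matsumoto's presentation \cite{Mat} of the mapping class group. Both can be read from \cite[Theorem 2.13]{LP}.
\begin{enumerate}
\item[(H1)] Let $(\Gamma,g)$ be $(A_2,1)$, $(A_5,2)$ or $(E_7,3)$. Then $\Sigma_{g,1}$ is obtained from $\Sigma_\Gamma$ by filling at most one hole, in such a way that the $T_i$ generate its mapping class group.
\item[(H2)] Let $(\Gamma,g)$ be $(E_6,3)$ or $(E_8,4)$. Then $\Sigma_g$ contains a non-separating curve $\delta$ such that $T_\delta$ and the $T_i$ generate its mapping class group, and $T_\delta^{2g-2}$ is a product of the $T_i$.
\end{enumerate}
The last assertion is relation (3) of \cite[Theorem 2.13]{LP}.

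\subsection{The trivial character}

Let $g\ge2$. Let $o\in X_g$ be the trivial character and $\m$ its maximal ideal. The bracket vanishes at $o$, so $\mathfrak l=\m/\m^2$ is a Lie algebra. It is spanned by the classes $\bar t_\gamma$ of $t_\gamma-2$, with $\gamma$ simple and non-separating. Put $V=H_1(\Sigma_g,\C)$. Let $\Lambda^3_0V$ be the quotient of $\Lambda^3V$ by the copy of $V$ given by the intersection form.

\begin{lm}\label{lm:cot}
{\rm(a)} For $\gamma$ simple and non-separating, $T_\gamma$ acts unipotently on $\mathfrak l$, with logarithm $\ad\bar t_\gamma$.

{\rm(b)} As a module over the mapping class group, $\mathfrak l$ has subquotients $S^2V$ and $\Lambda^3_0V$.
\end{lm}

\begin{proof}
(a) Write $t_\gamma=2\cosh\vartheta$. Then $\rho(\gamma)^{\pm k}=P_k\pm Q_k\,\rho(\gamma)_0$, where $P_k=\cosh k\vartheta$ and $Q_k=\sinh k\vartheta/\sinh\vartheta$. These are polynomials in $t_\gamma$, and their Taylor coefficients at $t_\gamma=2$ are polynomials in $k$. If a loop $b$ crosses $\gamma$ at $r$ points, then
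$$
t_{T_\gamma^kb}=\sum_{j=0}^rP_k^{\,r-j}Q_k^{\,j}f_j,
$$
where the $f_j\in\C[X_g]$ do not depend on $k$, and $f_1=\{t_\gamma,t_b\}$. Modulo $\m^2$ this is a polynomial in $k$, so $T_\gamma$ is unipotent on $\mathfrak l$. The derivative at $k=0$ is $\kappa(t_\gamma)f_1$. It equals $f_1$ modulo $\m^2$, since $f_1\in\m$.

(b) Let $R$ be the coordinate ring of $\operatorname{Hom}(\pi_1\Sigma_g,SL_2)$, which is reduced \cite[\S11]{Sim}. Let $\mathfrak n\subset R$ be the ideal of the trivial representation. The $\mathfrak n$-adic associated graded ring is $S^\bullet(V\otimes\mathfrak{sl}_2)/(\mu)$, where $\mu=\sum_j[a_j,b_j]$ is the quadratic part of the surface relation \cite{GM}. Its invariants in degrees $1,2,3$ are $0$, $S^2V$ and $\Lambda_0^3V$. Hence $\m\subset\mathfrak n^2$ and $\m^2\subset\mathfrak n^4$. So $\m/(\m\cap\mathfrak n^4)$ is a quotient of $\mathfrak l$, with graded pieces $S^2V$ and $\Lambda^3_0V$.
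\end{proof}

\section{Symplectic leaves corresponding to the character varieties}\label{se:leaves}

For a reduced word $\mathbf i$ of $w_0$ put $\gamma_k=T_{i_1}\cdots T_{i_{k-1}}(c_{i_k})$. Define $\Psi:X(\Sigma_\Gamma)\to U$ by
\begin{equation}\label{eq:Psi}
\Psi(\rho)=M_{i_1}\bigl(t_{\gamma_1}(\rho)\bigr)\cdots M_{i_N}\bigl(t_{\gamma_N}(\rho)\bigr)\,\dot w_0^{-1}.
\end{equation}
In other words, the coordinates \eqref{eq:coord} of the Stokes data are the traces of the curves $\gamma_k$.

Unipotent classes are named by their Bala--Carter labels. In type $E_6$ the automorphisms $A_S$ are outer. There a label means that $A_S=su$, where $s$ is an involution with fixed group $F_4$, and $u$ is a unipotent element of $F_4$ with that label.

\begin{theorem}\label{th:main}
Let $(\Gamma,g)$ be $(E_6,3)$, $(E_7,3)$ or $(E_8,4)$. Then $\Psi$ restricts to an isomorphism of reduced Poisson varieties
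$$
X_g\ \xrightarrow{\ \sim\ }\ \overline C\cap U
$$
for a congruence class $C$. It takes the Dehn twists $T_i$ to the braid transformations $\sigma_i$. The type of $A_{\Psi(\rho)}$ is given by the following table, whose last column describes $C$:
$$
\begin{array}{cccc|ccc}
\Gamma&g&\dim U&\dim B&\rho\text{ central}&\rho\text{ reducible, non-central}&\rho\text{ irreducible}\\\hline
E_6&3&36&42&A_1&\tilde A_1&A_1+\tilde A_1\\
E_7&3&63&70&4A_1&A_2+A_1&A_2+2A_1\\
E_8&4&120&128&4A_1&A_2+A_1&A_2+2A_1
\end{array}
$$
In type $E_7$ the map $\Psi$ is a closed embedding on all of $X(\Sigma_{3,1})$, and the $\sigma_i$ generate the action of its full mapping class group.
\end{theorem}

In types $E_6$ and $E_8$ the label determines $C$. In type $E_7$ it determines $C$ up to the centre of $G$. The leaves $C\cap U$ have dimensions $12$, $12$ and $18$, while the generic leaves have dimensions $32$, $56$ and $112$.

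\begin{cor}\label{cor:teich}
Let $(\Gamma,g)$ be $(E_6,3)$ or $(E_8,4)$. The Teichm\"uller space $\mathcal T_g$ is a connected component of the real locus of the leaf $C\cap U$, on which $z_k=2\cosh(\ell_{\gamma_k}/2)$. Every geodesic function is a polynomial in $z_1,\dots,z_N$, and the Goldman bracket is the restriction of \eqref{eq:DU}.
\end{cor}

The genus cannot be increased.

\begin{theorem}\label{th:sharp}
The variety $X_g$, $g\ge1$, embeds as a Poisson subvariety in some Stokes manifold if and only if $g\le4$.

More generally, let $g\ge5$, and let a neighbourhood of $o$ in $X_g$ be embedded as a Poisson subvariety in a Poisson manifold $\mathcal M$. Then the isotropy Lie algebra of $\mathcal M$ at $o$ is not the centraliser of a nilpotent element in a reductive Lie algebra.
\end{theorem}

The second statement also excludes duals of reductive Lie algebras and Slodowy slices as ambient spaces.

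The common starting point is the following result, valid for every $\Gamma$. It is proved in subsections \ref{ss:poisson} and \ref{ss:finite}.

\begin{theorem}\label{th:ade}
{\rm(a)} The map $\Psi$ does not depend on the reduced word. It is Poisson, and
$$
\Psi(\rho\circ T_i)=\sigma_i(\Psi(\rho)),\qquad \Psi(\epsilon_{c_i}\rho)=h_i\Psi(\rho)h_i .
$$

{\rm(b)} The morphism $\Psi$ is finite.

{\rm(c)} Let $Z\subset X(\Sigma_\Gamma)$ be a closed irreducible Poisson subvariety on which the bracket is generically non-degenerate and no $t_{c_i}$ is constant. Then $\Psi(Z)=\overline C\cap U$ for a congruence class $C$ of dimension $\dim B+\dim Z$.
\end{theorem}

\begin{example}
For $\Gamma=A_2$ and the word $(1,2,1)$, put $a=c_1$ and $b=c_2$. Then
$$
\Psi=\begin{pmatrix}1&t_a&t_{T_ba}\\0&1&t_b\\0&0&1\end{pmatrix},
$$
which is the Stokes matrix of the one-holed torus.

For general $\Gamma$ with $\Sigma_\Gamma=\Sigma_{g,s}$, take for $Z$ the Zariski closure of a lift of the Teichm\"uller space with fixed positive hole lengths. Part (c) gives a leaf of dimension $6g-6+2s$. For $\Gamma=A_{m-1}$ this is $3m-7$ when $m$ is odd and $3m-8$ when $m$ is even, as in \cite{CM}. For $\Gamma=D_{2g+2}$ we obtain leaves of dimension $6g$, attached to surfaces with three holes.
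\end{example}

\subsection{Proof of Theorem \ref{th:ade}(a)}\label{ss:poisson}

\emph{Independence of the word.} Any two reduced words are related by commutations and braid moves. A commutation exchanges two commuting factors of \eqref{eq:Psi}.

Consider a braid move $iji\to jij$, and let $f$ be the product of the twists that precede it. The three curves concerned change from
$$
f(c_i),\ f(T_ic_j),\ f(c_j)\qquad\text{to}\qquad f(c_j),\ f(T_jc_i),\ f(c_i).
$$
The other curves do not change. By \eqref{eq:skein} the three traces change from $(z_1,z_2,z_3)$ to $(z_3,z_1z_3-z_2,z_1)$. By \eqref{eq:braidM} the product is unchanged.

Taking a word that starts with $i$, we get $x_i\circ\Psi=t_{c_i}$.

\emph{Equivariance.} Let $\mathbf i$ start with $i$. Let $\gamma_k'$ be the curves of the word $(i_2,\dots,i_N,i^*)$. Then $T_i\gamma'_k=\gamma_{k+1}$ for $k<N$, and $T_i\gamma_N'=\Delta(c_{i^*})=\gamma_1$ by \eqref{eq:Delta}. So the coordinates of $\Psi(\rho\circ T_i)$ for the new word are
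$$
\bigl(t_{\gamma_2}(\rho),\dots,t_{\gamma_N}(\rho),t_{\gamma_1}(\rho)\bigr).
$$
By \eqref{eq:rot}, $\Psi(\rho\circ T_i)=\sigma_i(\Psi(\rho))$.

\emph{From twists to flows.} Fix $i$. Suppose that $z=t_{c_i}(\rho)=\lambda+\lambda^{-1}$, where $\lambda$ is not a root of unity. Such $\rho$ are Zariski dense in $X(\Sigma_\Gamma)$. For $\mu\in\C^*$ put
$$
h(\mu)=\frac{\mu+\mu^{-1}}2+\frac{\mu-\mu^{-1}}{\lambda-\lambda^{-1}}\,\rho(c_i)_0,\qquad
m(\mu)=\frac{\mu+\mu^{-1}}2+\frac{\mu-\mu^{-1}}{\lambda-\lambda^{-1}}\,M(z)_0 .
$$
These are one-parameter subgroups of $SL_2$, with $h(\lambda)=\rho(c_i)$ and $m(\lambda)=M(z)$. We claim that
\begin{equation}\label{eq:torus}
\Psi\bigl(\rho^{h(\mu)}\bigr)=\varphi_i(m(\mu))^{-1}\,\Psi(\rho)\,\varphi_i(m(\mu))^{-T}.
\end{equation}
Both sides are regular in $\mu\in\C^*$. At $\mu=\lambda^k$ they are $\Psi(\rho\circ T_i^k)$ and $\sigma_i^k(\Psi(\rho))$, which agree. The numbers $\lambda^k$ are infinitely many, so \eqref{eq:torus} holds.

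Setting $\mu=-1$ gives $\Psi(\epsilon_{c_i}\rho)=h_i\Psi(\rho)h_i$. Next, the value of $\mu$ for which $h(\mu)=\exp(\tau\rho(c_i)_0)$ also gives $m(\mu)=\exp(\tau M(z)_0)$. By subsection \ref{ss:twist} and Lemma \ref{lm:flow}, $\Psi$ therefore takes the flow of $t_{c_i}$ to the flow of $x_i$. By density, both conclusions hold on all of $X(\Sigma_\Gamma)$.

\emph{The Poisson property.} Consider the functions $f\in\C[U]$ such that
$$
\Psi^*\{f,f'\}=\{\Psi^*f,\Psi^*f'\}\qquad\text{for all }f'\in\C[U].
$$
They form a subalgebra, and we have just shown that it contains every $x_i$. It is stable under the $\sigma_j$, because $\sigma_j$ and $T_j$ are Poisson automorphisms intertwined by $\Psi$. By \eqref{eq:zk} it contains all the coordinates $z_k$. \qed

\medskip
Equivariance shows that the algebra $\Psi^*\C[U]$ is stable under the twists $T_i^{\pm1}$. In particular,
\begin{equation}\label{eq:orbit}
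t_\gamma\in\Psi^*\C[U]\qquad\text{for all }\gamma\in\mathcal O .
\end{equation}

\subsection{Proof of Theorem \ref{th:ade}(b) and (c)}\label{ss:finite}

The next lemma shows that the curves in $\mathcal O$ control all the others.

\begin{lm}\label{lm:helly}
Let $\rho:\pi_1\Sigma_\Gamma\to SL_2(K)$ be a representation.

{\rm(a)} If $K=\C((y))$ and $t_\gamma(\rho)\in\C[[y]]$ for all $\gamma\in\mathcal O$, then all traces of $\rho$ lie in $\C[[y]]$.

{\rm(b)} If $K=\C$ and $t_\gamma(\rho)=2$ for all $\gamma\in\mathcal O$, then all traces of $\rho$ equal $2$.
\end{lm}

\begin{proof}
In case (a), let $\Fix(P)$ be the set of vertices of the Bruhat--Tits tree fixed by $P\in SL_2(K)$. In case (b), let it be the set of lines in $\C^2$ that $P$ fixes pointwise. The hypothesis says that $\Fix(\rho(\gamma))\ne\emptyset$ for $\gamma\in\mathcal O$. It suffices to find a point fixed by the whole group. In both cases we have:
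\begin{enumerate}
\item[(i)] if $\Fix(P)$, $\Fix(Q)$ and $\Fix(PQ)$ are non-empty, then $\Fix(P)$ meets $\Fix(Q)$;
\item[(ii)] finitely many sets $\Fix(P)$ that meet pairwise have a common point.
\end{enumerate}
For trees this is \cite[I.6.5]{Ser}. In case (b) a non-empty $\Fix(P)$ is one point or everything, which gives (ii). Property (i) follows from $\Tr(PQ)=\Tr Q+Q_{21}$ for $P=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

We show by induction on a connected subdiagram $J\subset\Gamma$ that $\pi_1\Sigma_J$ has a fixed point. This is clear when $J$ is one node. Assume it for $J$, and let $v\notin J$ be joined to $u\in J$. Since $\Gamma$ is a tree, $u$ is unique. Take $p=c_u\cap c_v$ as the base point.

For $w\in J$ let $u=w_0,w_1,\dots,w_r=w$ be the path from $u$ to $w$, and put
$$
d_w=T_{w_r}\cdots T_{w_1}(c_u)\in\mathcal O .
$$
These twists are supported away from $c_v$. So $d_w$ is a loop through $p$ that meets $c_v$ only at $p$. The loop $d_w$ arises from $d_{w_{r-1}}$ by inserting one copy of $c_w$ at the single point where $d_{w_{r-1}}$ meets $c_w$. By induction on $r$, the loops $d_w$, $w\in J$, generate $\pi_1(\Sigma_J,p)$.

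The curve $T_v(d_w)\in\mathcal O$ is freely homotopic to $d_wc_v^{\pm1}$. By (i), $\Fix(\rho(c_v))$ meets every $\Fix(\rho(d_w))$. The sets $\Fix(\rho(d_w))$ have a common point by the induction hypothesis. By (ii), the loops $c_v$ and $d_w$ have a common fixed point, and they generate $\pi_1(\Sigma_{J\cup\{v\}},p)$.
\end{proof}

\emph{Proof of (b).} A proper morphism of affine varieties is finite, so we check the valuative criterion. Take a $\C((y))$-point of $X(\Sigma_\Gamma)$ whose image under $\Psi$ is a $\C[[y]]$-point. After extracting a root of $y$, it is the character of a representation. By \eqref{eq:orbit} and Lemma \ref{lm:helly}(a), all its traces are integral. Hence it is a $\C[[y]]$-point.

\emph{Proof of (c).} By (a) and (b), $Y=\Psi(Z)$ is a closed irreducible Poisson subvariety of $U$. The map $Z\to Y$ is finite, hence generically \'etale. So the bracket is generically non-degenerate on $Y$, and $Y$ is the closure of a leaf of dimension $\dim Z$. This leaf is a component of some $C\cap U$.

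The subvariety $Z$ is invariant under Hamiltonian flows. Where $t_{c_i}\neq\pm2$, the flow of $t_{c_i}$ joins $\rho$ to $\epsilon_{c_i}\rho$. Hence $Z$ is invariant under each $\epsilon_{c_i}$, and $Y$ is invariant under $H_2$. Lemma \ref{lm:slice} now gives $Y=\overline C\cap U$ and $\dim C=\dim B+\dim Z$. \qed

\subsection{The exceptional conjugacy classes}\label{ss:classes}

Let $(\Gamma,g)$ be as in Theorem \ref{th:main}. By Theorem \ref{th:ade}(c),
$$
\Psi(X_g)=\overline C\cap U,\qquad \dim C=\dim B+6g-6 .
$$
Put $S_0=\Psi(o)$, and let $C_0\subset\overline C$ be its congruence class.

\begin{lm}\label{lm:classes}
The classes $C_0$ and $C$ have the types shown in the first and last of the three right-hand columns of the table in Theorem \ref{th:main}. Any other class in $\overline C$ that meets $U$ has the type shown in the middle column. Every class in $\overline C$ that meets $U$ contains $C_0$ in its closure.
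\end{lm}

\begin{proof}
The Goldman bracket vanishes at $o$ and $\Psi$ is Poisson. So the bracket of $U$ vanishes at $S_0$. By Lemma \ref{lm:slice}, $\dim C_0=\dim B$, that is, $\dim\g^{A_{S_0}}=N$.

Let $A_{S_0}=su$ be the Jordan decomposition, and put $\mathfrak r=\g^s$. The class of $u$ in $\exp(\ad\mathfrak r)$ has dimension $\dim\mathfrak r-N$. The fixed algebras of semisimple automorphisms are read from the affine diagrams $E_6^{(2)}$, $E_7^{(1)}$ and $E_8^{(1)}$ \cite[Chapter 8]{Kac}. Here are those of dimension at least $N$, with $\dim\mathfrak r-N$ in parentheses:
$$
\begin{array}{c|l}
E_6&F_4\ (16),\quad C_4\ (0)\\
E_7&E_7\ (70),\quad E_6+\C\ (16),\quad D_6+A_1\ (6),\quad D_6+\C\ (4),\quad A_7\ (0)\\
E_8&E_8\ (128),\quad E_7+A_1\ (16),\quad E_7+\C\ (14),\quad D_8\ (0).
\end{array}
$$
The minimal non-trivial unipotent classes of $A_1$, $D_6$, $E_6$ and $E_7$ have dimensions $2$, $18$, $22$ and $34$. This excludes all entries except the first and the last in each row.

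For the last entry, $u=1$ and $s$ is an involution. Then $S_0S_0^{-T}$ is central. Since $S_0\in U$ and $S_0^T\in U^T$, this forces $S_0=1$. But $x_i(S_0)=t_{c_i}(o)=2$.

So $s=1$ in types $E_7$ and $E_8$, and $s$ is an involution with fixed group $F_4$ in type $E_6$. The class of the semisimple part is constant on $\overline C$. Hence the classes in $\overline C$ correspond to unipotent classes of $F_4$, $E_7$ or $E_8$. In type $E_6$ the dimension of a congruence class exceeds that of the unipotent class by $78-52=26$.

A class in $\overline C$ that meets $U$ has dimension between $\dim B$ and $\dim B+6g-6$. By the tables in \cite[\S13.1 and \S13.4]{Car}, the unipotent classes in this range are exactly the following, with the closure relations shown:
$$
\begin{array}{c|ccccc}
F_4&A_1\ (16)&<&\tilde A_1\ (22)&<&A_1+\tilde A_1\ (28)\\
E_7&4A_1\ (70)&<&A_2+A_1\ (76)&<&A_2+2A_1\ (82)\\
E_8&4A_1\ (128)&<&A_2+A_1\ (136)&<&A_2+2A_1\ (146).
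\end{array}
$$
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:teich}}\label{ss:embed}

We must show that $\Psi$ is a closed embedding on $X_g$. The table then follows from Lemma \ref{lm:classes} by comparing ranks, since the bracket has rank $\dim C'-\dim B$ along $C'\cap U$.

\emph{The cases in} (H1). These include $E_7$, and we argue as in \cite{San}. The image of $\C[U]$ in $\C[X(\Sigma_{g,1})]$ is stable under the $T_i^{\pm1}$, hence under the whole mapping class group. It contains $t_{c_1}$. So it contains the traces of all non-separating simple curves, and these generate $\C[X(\Sigma_{g,1})]$. Thus $\Psi$ is a closed embedding on $X(\Sigma_{g,1})$, and therefore on $X_g$.

\emph{The cases $E_6$ and $E_8$.} Here the $T_i$ generate a proper subgroup of the mapping class group, and a different argument is needed. Let $\mathcal A\subset\C[X_g]$ be the image of $\C[U]$. It is the coordinate ring of $Y=\overline C\cap U$, and $\C[X_g]$ is a finite $\mathcal A$-module. We first prove that the two rings agree near $S_0$.

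If $\Psi(\rho)=S_0$, then $t_\gamma(\rho)=2$ for all $\gamma\in\mathcal O$, by \eqref{eq:orbit}. By Lemma \ref{lm:helly}(b), $\rho=o$. So $o$ is the only point of $X_g$ over $S_0$.

Let $W\subset\mathfrak l$ be the image of $\mathcal A\cap\m$. It is stable under the $T_i$. By (H2) it is therefore stable under $T_\delta^{2g-2}$. By Lemma \ref{lm:cot}(a), $T_\delta$ acts unipotently on $\mathfrak l$, so it is a polynomial in $T_\delta^{2g-2}$ and also preserves $W$. By (H2) again, $W$ is stable under the whole mapping class group. It contains $\bar t_{c_1}$, hence $\bar t_\gamma$ for every non-separating simple $\gamma$. Thus $W=\mathfrak l$.

So the scheme-theoretic fibre of $X_g\to Y$ over $S_0$ is one reduced point. By Nakayama's lemma, $S_0$ is not in the support $Y'\subset Y$ of the $\mathcal A$-module $\C[X_g]/\mathcal A$.

The closed set $Y'$ is the zero set of the conductor
$$
\mathfrak c=\{a\in\mathcal A:\ a\,\C[X_g]\subset\mathcal A\}.
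$$
This is a Poisson ideal of $\mathcal A$. Indeed, for $f\in\mathcal A$, $a\in\mathfrak c$ and $q\in\C[X_g]$,
$$
\{f,a\}\,q=\{f,aq\}-a\{f,q\}\in\mathcal A .
$$
It is also stable under $H_2$, by Theorem \ref{th:ade}(a). Hence $Y'$ is an $H_2$-invariant union of leaves.

Suppose that $Y'$ is not empty. By Lemma \ref{lm:slice} it contains $\overline{C'}\cap U$ for some class $C'\subset\overline C$ that meets $U$. By Lemma \ref{lm:classes} it then contains $S_0$, which is a contradiction. So $Y'=\emptyset$ and $\mathcal A=\C[X_g]$. This proves Theorem \ref{th:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:teich}]
In types $E_6$ and $E_8$ the curves $c_i$ form a basis of $H_1(\Sigma_g,\Z/2)$. So a Fuchsian representation has exactly one lift to $SL_2(\mathbb R)$ with $t_{c_i}>0$ for all $i$. These lifts form a connected component of the real locus of the irreducible part of $X_g$, and this component is a copy of $\mathcal T_g$ \cite{G2}.

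If $a$ and $b$ meet once, then on this component
$$
t_a^2+t_b^2+t_{T_ab}^2-t_at_bt_{T_ab}=2+\Tr[\rho(a),\rho(b)]<0 ,
$$
so $t_at_bt_{T_ab}>0$. Hence each $T_i$ preserves the component, and all the $t_{\gamma_k}$ are positive on it. The rest is Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Two reformulations in genus four are worth recording. First, $H_2\cong H^1(\Sigma_4,\Z/2)$. By the proof of Lemma \ref{lm:slice}, the quotient of $X_4$ by this group is the space of $E_8$-conjugacy classes of pairs $(u,B')$, where $u$ lies in the closure of the class $A_2+2A_1$ and $B'$ is a Borel subgroup opposite to $uB'u^{-1}$.

Second, $U$ is a transversal slice to $C_0$ at $S_0$. So the singularity of $X_4$ at the trivial representation is the transverse singularity of $\overline{A_2+2A_1}$ along $4A_1$. In the same way, the singularity of $X_3$ occurs in the unipotent varieties of $F_4$ and $E_7$.
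\end{remark}

\subsection{Proof of Theorem \ref{th:sharp}}

For $g\le3$ the embeddings are given by the cases (H1) of subsection \ref{ss:embed}, and for $g=4$ by Theorem \ref{th:main}. The isotropy algebra $\g^{A_S}$ of a Stokes manifold is the centraliser of $\log u$ in the reductive algebra $\g^s$, where $A_S=su$. So it is enough to prove the second statement.

Let $g\ge5$. The bracket of $\mathcal M$ vanishes at $o$. Its isotropy algebra is therefore $\mathfrak z=T_o^*\mathcal M$, and restriction gives a surjective homomorphism of Lie algebras $\mathfrak z\to\mathfrak l$.

By Lemma \ref{lm:cot}(a), every subspace of $\mathfrak l$ that is invariant under the mapping class group is an ideal. So the subquotients $S^2V$ and $\Lambda_0^3V$ of Lemma \ref{lm:cot}(b) are $\mathfrak l$-modules. On both of them $\bar t_\gamma$ acts by the logarithm of the transvection along $\gamma$. These logarithms span $\mathfrak{sp}(V)$, which acts faithfully on $S^2V$. Hence $\mathfrak l$ acts on both modules through one surjective homomorphism $\mathfrak l\to\mathfrak{sp}(V)$.

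Suppose that $\mathfrak z$ is the centraliser of a nilpotent element $e$ in a reductive algebra $\mathfrak k$. Complete $e$ to an $\mathfrak{sl}_2$-triple and write
$$
\mathfrak k=\bigoplus_{j\ge0}L_j\otimes S^j\C^2 .
$$
Then $L_0$ is a reductive complement to a nilpotent ideal of $\mathfrak z$, and $\mathfrak z\cong\bigoplus_jL_j$ as an $L_0$-module. Some simple ideal $\mathfrak s$ of $L_0$ maps isomorphically onto $\mathfrak{sp}(V)$. By the previous paragraph, the irreducible module $\Lambda^3_0V$ occurs in the $\mathfrak s$-module $\mathfrak z$. The algebra $\mathfrak s$ lies in one simple factor of $\mathfrak k$ and acts trivially on the others. So we may assume that $\mathfrak k$ is simple.

Let $\mathfrak k$ be classical, with defining module $E=\bigoplus_jE_j\otimes S^j\C^2$. The simple ideals of $L_0$ come from the classical algebras of the spaces $E_j$, so $\mathfrak s=\mathfrak{sp}(E_j)$ for some $j$. Thus $E$ is a sum of copies of $V$ and of trivial $\mathfrak s$-modules. Then $\Lambda^3_0V$ does not occur in $E\otimes E^*\supset\mathfrak k$, a contradiction.

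Let $\mathfrak k$ be exceptional. As an $\mathfrak s$-module, $L_0$ is the adjoint module plus a trivial one. So $\Lambda_0^3V$ occurs in some $L_j$ with $j\ge1$, and
$$
\dim\mathfrak k\ \ge\ \dim\mathfrak{sp}(V)+2\dim\Lambda^3_0V\ \ge\ 55+2\cdot110\ >\ 248 .
$$
This is again a contradiction. \qed

\section{Conclusion}\label{se:con}

Theorems \ref{th:main} and \ref{th:sharp} determine exactly which character varieties of closed surfaces are Poisson subvarieties of Stokes manifolds. The following questions are not settled here.

\subsection{Higher genus}

Theorem \ref{th:sharp} uses the Lie-theoretic form of the isotropy algebras. It does not exclude that for $g\ge5$ the Goldman algebra is a quotient of a polynomial Poisson algebra of some other kind.

\subsection{Isomonodromic deformations}

The braid group action on Stokes data is the nonlinear monodromy of the isomonodromy equations \cite{Dub,Bo2}. Theorem \ref{th:main} identifies this action, on one leaf, with the action of Dehn twists. One expects an algebraic equivalence between the two systems of differential equations. In type $E_8$ it would relate a Dubrovin system for $V\in\mathfrak{so}_{16}$ to isomonodromic rank two connections on the curves that deform $y^3=x^5$. We have not constructed such an equivalence.

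\subsection{Higher rank}

The equation $x^2+y^3+z^5=0$ of the $E_8$ surface singularity can be read in three ways. It is a cyclic cover of the plane of degree $2$, $3$ or $5$, branched along a curve whose Milnor fibre has genus $4$, $2$ or $1$. This paper corresponds to the first reading, with $w_0$ as the regular element of order two. We ask whether the slices for the regular elements of orders $3$ and $5$ contain, in the same way, the $SL_3$ character variety of genus two and the $SL_5$ character variety of genus one. A dimension count points to the classes $D_4(a_1)+A_2$ and $E_8(a_7)$.

\end{document}
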